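\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Leb}{{\mathrm{Leb}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Analytic Quasi-Periodic Operators with Finite Measure Spectrum]{Analytic Quasi-Periodic Continuum Schr\"odinger Operators with Finite Measure Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

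\begin{abstract}
We consider Schr\"odinger operators on the real line with real-analytic quasi-periodic potentials and show that, with three or more frequencies, the entire spectrum can have finite Lebesgue measure. The analytic norm of the potential and the measure of the spectrum may both be arbitrarily small. Moreover, finite measure spectrum occurs for a dense set of sampling functions and frequency vectors. The number three is optimal.
\end{abstract}

\maketitle

\textbf{MSC2020 Subject Class:} 34L40, 37C55

\section{Introduction}

This paper concerns the size of the spectrum of the operators
\[
H_{f,\alpha,\theta}\psi=-\psi''+f(\theta+x\alpha)\psi
\]
in $L^2(\R)$, where $\theta\in\T^d=\R^d/2\pi\Z^d$, $\alpha\in\R^d$ is the \emph{frequency vector}, and $f:\T^d\to\R$ is real-analytic. Let $\T_h=\{\theta\in\C^d/2\pi\Z^d:|\mathrm{Im}\,\theta|<h\}$. Let $C^\omega_h$ denote the space of functions that are holomorphic on $\T_h$, continuous on its closure, and real on $\T^d$, with the supremum norm $\|\cdot\|_h$. If $\alpha$ is rationally independent, the spectrum does not depend on $\theta$, and we denote it by $\Sigma(f,\alpha)$. It is an unbounded set, and perturbation theory suggests that it should fill most of the high energy region. We show that this can fail completely.

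\begin{theorem}\label{t:small}
Let $d\ge3$, $h>0$, $\alpha_0\in\R^d$, and $\varepsilon>0$. There are $f\in C^\omega_h$ and a rationally independent $\alpha\in\R^d$ such that
\[
\|f\|_h<\varepsilon,\qquad |\alpha-\alpha_0|<\varepsilon,\qquad \Leb(\Sigma(f,\alpha))<\varepsilon .
\]
\end{theorem}

The phenomenon is not confined to small potentials, and the spectrum may thin out at infinity as quickly as one wishes.

\begin{theorem}\label{t:dense}
Let $d\ge3$, $h>0$, and let $F:\R\to(0,\infty)$ be continuous. The set of $(f,\alpha)$ with $\alpha$ rationally independent and $\int_{\Sigma(f,\alpha)}F(E)\,dE<\infty$ is dense in $C^\omega_h\times\R^d$. In particular, $\Leb(\Sigma(f,\alpha))<\infty$ for a dense set of $(f,\alpha)$.
\end{theorem}

\begin{corollary}\label{c:generic}
Let $d\ge3$, $h>0$, and suppose $\Xi(R)\to\infty$ as $R\to\infty$. For a residual set of $(f,\alpha)\in C^\omega_h\times\R^d$,
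\[
\liminf_{R\to\infty}\frac{\Leb(\Sigma(f,\alpha)\cap(-\infty,R])}{\Xi(R)}=0 .
\]
\end{corollary}

Let us put these results in context. Adapting a construction of Avila \cite{A09}, Damanik, Fillman, and Lukic \cite{DFL} proved that a generic limit-periodic continuum operator has spectrum of zero measure. They asked whether a quasi-periodic potential can have this property, and identified the obstacle: high energy in the continuum corresponds to weak coupling. In \cite{DFG}, the existence of a smooth example was described as doubtful.

For analytic potentials, the known results on the measure of the spectrum at high energies point in the opposite direction. If $\alpha$ is Diophantine, most large energies belong to the spectrum, which is purely absolutely continuous there \cite{DS,E}. If in addition $f$ is small, the gap lengths decay exponentially in their labels \cite{DG}, so that it is the \emph{complement} of the spectrum in $[0,\infty)$ that has small measure. Absolutely continuous spectrum persists for certain weakly Liouvillean frequency vectors \cite{HWZ}. For $d=2$, no arithmetic condition is needed \cite{AFK,HY}. Indeed, at large energies the first return map is an analytic one-frequency cocycle close to a rotation, and \cite[Theorem~1.3]{AFK} implies that the spectrum has infinite measure. Thus, our theorems are false for $d\le2$.

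It is known that absolutely continuous spectrum is generically absent when $f$ is merely continuous \cite{DL}, and that small analytic multi-frequency potentials can produce point spectrum on the lattice \cite{B}. Neither result gives an upper bound on the measure of the spectrum. We are not aware of a published example of a continuous quasi-periodic potential on $\R$ whose spectrum has finite measure.

\medskip

Our proofs treat one energy window at a time, as in \cite{A09,DFL}. However, the perturbations used there, which concatenate different periodic blocks, are not available in the analytic category. Instead, we move $\alpha$ onto a hyperplane $k^\perp$ with $k\in\Z^d$, so that $\phi=k\cdot\theta$ becomes a parameter. Since $d\ge3$, the gap labels remain dense. We open many tiny gaps whose positions depend on $\phi$, chosen so that almost all of the window is swept out and no energy is visited by two different gaps. When $\phi$ drifts slowly enough, each passage of a gap reflects almost totally, and most of the spectrum disappears.

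The main difficulty is that such a step opens and moves gaps at all higher energies, which would prevent us from repeating it. We therefore correct the potential so that a half-line of the spectrum remains \emph{exactly} free of gaps. The correction involves no small divisors, so it is uniform in the speed of the drift.

Several ingredients have earlier sources. Passing through successive resonances is the idea of the Anosov--Katok method \cite{AK}, and slow deformations of periodic potentials appear in Avila's work \cite{A15}. Thin spectral intervals caused by adiabatic tunneling were studied by Fedotov and Klopp \cite{FK}, and our reflection mechanism is the hyperbolic version of the Landau--Zener effect \cite{Z}. Lax matrices and squared eigenfunctions are standard tools of finite-gap and inverse spectral theory \cite{GH,PT}. The proof of Theorem~\ref{t:dense} uses P\"oschel's adapted Fourier coefficients \cite{P}.

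\medskip

We also point out what we do not prove. We obtain arbitrarily small measure, but not measure zero, so the question of \cite{DFL} remains open for analytic potentials. Moreover, unlike the results of \cite{DFL}, our examples are constructed for a single value of the coupling constant.

\medskip

The paper is organized as follows. Section~\ref{sec:prep} develops the correction procedure. Section~\ref{sec:window} contains the inductive step (Lemma~\ref{l:step}). We prove Theorem~\ref{t:small} in Section~\ref{sec:small}, and Theorem~\ref{t:dense} and Corollary~\ref{c:generic} in Section~\ref{sec:dense}.

\section{Preparatory Work}\label{sec:prep}

We write the eigenvalue equation as $\Psi'=A_f(E,\theta+x\alpha)\Psi$, where
\[
A_f=\begin{pmatrix}0&1\\ f(\theta)-E&0\end{pmatrix}.
\]
For arbitrary $\alpha$, let $\Sigma(f,\alpha)$ be the set of real $E$ for which this system has a nontrivial bounded solution for some $\theta\in\T^d$. For rationally independent $\alpha$, this is the spectrum \cite{J}. After a translation, a bounded solution attains at least half of its supremum at $x=0$. Taking limits of such solutions shows that $\{(E,f,\alpha):E\in\Sigma(f,\alpha)\}$ is closed. Hence,
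\begin{equation}\label{e:usc}
(f,\alpha)\mapsto\Leb(\Sigma(f,\alpha)\cap K)\ \text{ is upper semicontinuous for compact }K .
\end{equation}

\subsection{Lax Matrices}

We use the matrices
\[
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and the bilinear form $\ip XY=\frac12\tr XY$ on traceless matrices. Then $X^2=\ip XX I$, and
\begin{equation}\label{e:triple}
[X,[Y,Z]]=4\ip XY Z-4\ip XZ Y .
\end{equation}
Put $\partial_\alpha=\alpha\cdot\nabla_\theta$. For a system $(\alpha,A)$, write $\D X=\partial_\alpha X-[A,X]$, and call $X$ \emph{invariant} if $\D X=0$. The substitution $\Psi=B\widetilde\Psi$ replaces $A$ by $A^B=B^{-1}AB-B^{-1}\partial_\alpha B$. If $X$ is invariant for $A^B$, then $BXB^{-1}$ is invariant for $A$. With $u=f-E$, we have
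\begin{equation}\label{e:bracket}
\left[A_f,\begin{pmatrix}a&b\\c&-a\end{pmatrix}\right]=\begin{pmatrix}c-ub&-2a\\2ua&ub-c\end{pmatrix}.
\end{equation}
Thus, a matrix $M$ is invariant for $(\alpha,A_f)$ precisely when $G=M_{12}$ satisfies
\begin{equation}\label{e:G}
M_{11}=-\tfrac12\partial_\alpha G,\qquad M_{21}=uG-\tfrac12\partial_\alpha^2G,\qquad
\partial_\alpha^3G=4u\,\partial_\alpha G+2(\partial_\alpha f)G .
\end{equation}

A holomorphic function is called \emph{real} if it is real for real arguments. Let $\nn=\nn(r,h)$ be the space of real holomorphic traceless $X$ on $\{|E|>r\}\times\T_h$ for which $EX_{11}$, $EX_{12}$, and $X_{21}$ are bounded. With the corresponding norm, it is a Banach Lie algebra, and it contains $E^{-1}A_f$. Its elements that are entire in $E$ are exactly the matrices $w(\theta)\sigma_-$. By \eqref{e:bracket}, if $EX$ is bounded, then
\begin{equation}\label{e:flat}
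X^\flat:=X-\Big(\lim_{E\to\infty}EX_{12}\Big)\sigma_-\quad\text{satisfies}\quad X^\flat,\ [A_f,X^\flat]\in\nn .
\end{equation}

\begin{definition}
The pair $(f,\alpha)$ is \emph{gap-free above $R$, with width $h$}, if $f$ is real, bounded, and holomorphic on $\T_h$ and, for some $0<r<R$, there is an invariant $M\in A_f+\nn(r,h)$ with $\ip MM=R-E$. We call $M$ the \emph{Lax matrix}.
\end{definition}

Such a pair behaves like a finite-gap potential near the half-line $[R,\infty)$. Nothing is assumed about energies in the disk $|E|\le r$. In each proof below, we may decrease $h$ and increase $r$ finitely many times by arbitrarily small amounts without changing notation. In this way, holomorphic functions and their derivatives may be assumed bounded.

We will twice use Oka's theorem that a topologically trivial holomorphic line bundle on a Stein manifold is holomorphically trivial \cite{H}. The manifolds will be $U\times\T_h$ with $U\subset\C$ convex, and these retract onto $\T^d$.

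\begin{lemma}\label{l:frame}
Let $U$ be an open rectangle symmetric about $\R$. Let $M$ be real, holomorphic, and traceless on $U\times\T_h$, with $\ip MM=-y(E)^2$ for a real zero-free $y$. After possibly changing the sign of $y$, there is a real holomorphic $C:U\times\T_h\to\mathrm{SL}(2,\C)$ with $M=yCJC^{-1}$. If $M$ is invariant for $(\alpha,A)$, then $A^C=\kappa(E,\theta)J$ with $\kappa$ scalar. If $A=A_f$, the mean of $\kappa$ over $\T^d$ has positive derivative at real $E$.
\end{lemma}

\begin{proof}
For real arguments $M_{12}\ne0$, so $(M_{12},iy-M_{11})$ trivializes the eigenline for $iy$ there. By Oka's theorem, this eigenline has a zero-free holomorphic section. Write it as $c_1+ic_2$ with $c_1,c_2$ real. Then $c_1-ic_2$ is an eigenvector for $-iy$, so $\det(c_1,c_2)$ has no zeros. We may assume that it is positive for real arguments. Dividing $(c_1,c_2)$ by its square root gives $C$.

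Since $J$ is invariant for $A^C$, the two commute, so $A^C=\kappa J$. If $A=A_f$, differentiating in $E$ and pairing with $J$ gives $\partial_E\kappa=\frac12(C_{11}^2+C_{12}^2)-\partial_\alpha\ip{C^{-1}\partial_EC}{-J}$. The last term has mean zero.
\end{proof}

\begin{lemma}\label{l:freq}
Let $M\in A_f+\nn$, and suppose that $\varrho=\ip MM$ depends only on $E$ and has finitely many zeros, all real and simple. Then there is $Z\in\nn$ with $\ip ZM=1$. If $M$ is invariant for $(\alpha,A)$, then it is invariant for $(\beta,A+Y_\beta)$, where $Y_\beta\in\nn$ and $\|Y_\beta\|=O(|\beta-\alpha|)$.
\end{lemma}

\begin{proof}
Let $e_i$ be the zeros. Choose real polynomials $\ell_i$ in $1/E$, without constant term, such that $\ell_i(e_j)=\delta_{ij}$. Put
\[
Z_0=\sum_i\frac{2\ell_i(E)}{\varrho'(e_i)}\,\frac{M(E)-M(e_i)}{E-e_i},\qquad Z=Z_0+\frac{1-\ip{Z_0}M}{\varrho}\,M .
\]
Since $\ip{Z_0}M=1$ at each $e_i$, $Z$ has the required properties. As $\ip{\partial_{\beta-\alpha}M}{M}=0$, \eqref{e:triple} shows that $Y_\beta=-\frac14[Z,\partial_{\beta-\alpha}M]$ satisfies $[Y_\beta,M]=\partial_{\beta-\alpha}M$.
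\end{proof}

\subsection{Correcting the Potential}

Let $(f,\alpha)$ be gap-free above $R$. Fix $h'<h$, radii $r<r_1<r_2<R$, and distinct \emph{marked energies} $e_0=R$ and $e_1,\dots,e_q>R$. Put $G_i=M_{12}(e_i,\cdot)$. We consider two conditions.
\begin{itemize}
\item[(H)] For one choice of sign, the flow contracts the eigenline of $M$ for $\pm\sqrt{R-E}$ exponentially, uniformly for $r_1\le|E|\le r_2$ and $\theta\in\overline{\T_{h'}}$.
\item[(S)] For every $\eta>0$, there are real holomorphic $S_j,\Gamma_{ij}$ on $\T_h$ with $|\frac12S_jG_i-\delta_{ij}-\partial_\alpha\Gamma_{ij}|<\eta$ on $\T_{h'}$ for $0\le i,j\le q$.
\end{itemize}
We also need the following nondegeneracy condition, which is open in $C^\omega_h\times\R^d$.
\begin{itemize}
\item[(N)] The functions $\partial_\alpha f$ and $\partial_\alpha^3f-6f\partial_\alpha f$ are linearly independent.
\end{itemize}

\begin{lemma}\label{l:HS}
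Suppose that $\alpha$ is rationally independent. Then {\rm (H)} holds, and {\rm (S)} holds for $q=0$. If {\rm (N)} is satisfied, then {\rm (S)} also holds for $q=2$.
\end{lemma}

\begin{proof}
Let $\Omega=\{|E|>r\}\setminus[R,\infty)$, and consider the eigenline for $\sqrt{R-E}$ over $\Omega\times\T_h$. It is topologically trivial over $\{E\}\times\T^d$ for $E\ll0$, since $M_{12}\to1$, and hence for all $E\in\Omega$. Locally in $E$, Oka's theorem gives a zero-free holomorphic section $v$ over all of $\T_h$. By invariance, $A_fv-\partial_\alpha v=\chi v$ for a holomorphic scalar $\chi$. The mean of $\chi$ over a translate of $\T^d$ does not depend on $\mathrm{Im}\,\theta$. By unique ergodicity, its real part $L(E)$ is the growth rate on the eigenline, locally uniformly in $(E,\theta)$.

The function $L$ is harmonic on $\Omega$, and $L(\bar E)=L(E)$. Moreover, $|L|$ is the Lyapunov exponent, which is positive off the real axis. So $L$ has one sign on $\Omega\setminus\R$, and it has no zeros by the maximum principle. This proves (H).

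No $G_i$ vanishes identically. Otherwise $M(e_i,\cdot)=0$ by \eqref{e:G}, and $R-E$ would have a double zero. If the $G_i$ are linearly independent, choose $S_j$ in their span so that $\frac12S_jG_i$ has mean $\delta_{ij}$. Trigonometric polynomials of mean zero lie in the range of $\partial_\alpha$, so (S) follows.

It remains to prove independence for $q=2$. Suppose that $\sum c_iG_i=0$, and put $g_l=\sum c_ie_i^lG_i$. By \eqref{e:G},
\[
(\partial_\alpha^3-4f\partial_\alpha-2\partial_\alpha f)g_l=-4\partial_\alpha g_{l+1},
\]
where the last term on the left is multiplication by $-2\partial_\alpha f$. Since $g_0=0$, we find that $g_1=a$ and $g_2=af/2+a'$ with constants $a,a'$. As $g_3$ is a linear combination of $g_0,g_1,g_2$, the equation for $l=2$ shows that $a(\partial_\alpha^3f-6f\partial_\alpha f)$ is a multiple of $\partial_\alpha f$. By (N), $a=0$, and the same equation then gives $a'=0$. Thus $g_0=g_1=g_2=0$, and all $c_i$ vanish.
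\end{proof}

For the next lemma, let $\nn=\nn(r_1,h')$ and $\ell(E)=\prod_{i=1}^q(1-e_i/E)$. Given $\beta\in\R^d$, let $\mathcal Z_\beta$ be the Banach space of real holomorphic triples $z=(w(\theta),X(E,\theta),p(E,\theta))$ with finite norm
\[
\|z\|=\sup|w|+\|X\|_\nn+\|\partial_\beta X\|_\nn+\|[A_f,X]\|_\nn+\sup|Ep| .
\]
Here $w$ and $p$ are scalar. For $P\in\nn$ and $Q\in\ell M+\nn$, define
\[
\mathcal F(z)=e^{-X}A_{f+w}e^X-e^{-X}\partial_\beta e^X-(A_f+P+pQ).
\]

\begin{lemma}\label{l:correct}
Assume {\rm (H)} and {\rm (S)}. There are $\delta,C_0>0$ with the following property. If $|\beta-\alpha|$, $\|P\|$, $\|Q-\ell M\|$, and $\|z_0\|$ are smaller than $\delta$, then $\mathcal F$ has a zero $z\in\mathcal Z_\beta$ with $\|z-z_0\|\le C_0\|\mathcal F(z_0)\|$.
\end{lemma}

No arithmetic condition is imposed on $\beta$. We will apply the lemma when $Q$ is a scalar multiple of a matrix $\widetilde M\in A_f+\nn$ that is invariant for $(\beta,A_f+P)$. Then $\widetilde M$ is also invariant for $(\beta,A_f+P+pQ)$, and therefore
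\begin{equation}\label{e:transfer}
e^X\widetilde Me^{-X}\in A_{f+w}+\nn\quad\text{is invariant for }(\beta,A_{f+w}).
\end{equation}

\begin{proof}
Let $\D$ refer to $(\beta,A_f)$, and put
\[
\mathcal L(w,X,p)=w\sigma_--\D X-p\ell M .
\]
Expanding in powers of $\ad X$, we see that $\mathcal F:\mathcal Z_\beta\to\nn$, and that $\mathcal F-\mathcal L$ has Lipschitz constant $O(\rho+\delta)$ on the ball of radius $\rho$, uniformly in $\beta$. Suppose that $\mathcal L$ has a right inverse $\mathcal S$, bounded uniformly for $\beta$ near $\alpha$. Then the lemma follows from the contraction principle, applied to $u\mapsto u-\mathcal F(z_0+\mathcal Su)$ on a small ball in $\nn$. By the Neumann series, it suffices to solve $\mathcal Lz=P_0$ for $\|P_0\|\le1$, linearly and boundedly, up to an error of norm $1/2$.

We first deal with the values $c_i=\ip{P_0}M(e_i,\cdot)$. Take $Z$ from Lemma~\ref{l:freq}, and put $Z_i=\ell_iZ$, where the $\ell_i$ are as in its proof but now interpolate at the marked energies. Define
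\[
\bar c_i=\frac1T\int_0^Tc_i(\theta+t\beta)\,dt,\qquad
\chi_i=-\int_0^T\Big(1-\frac tT\Big)c_i(\theta+t\beta)\,dt .
\]
Then $\partial_\beta\chi_i=c_i-\bar c_i$ and $\partial_\beta\bar c_i=O(1/T)$. Take
\[
w=\sum_j\bar c_jS_j,\qquad X=\sum_i\Big(\sum_j\bar c_j\Gamma_{ij}-\chi_i\Big)Z_i .
\]
We have $\ip{\D X}M=\partial_\beta\ip XM-\ip X{\D M}$ and $\D M=O(|\beta-\alpha|)$. Hence, (S) gives
\[
\rho_i:=c_i-\ip{\mathcal L(w,X,0)}M(e_i,\cdot)=O(\eta)+O_\eta(1/T)+O_{\eta,T}(|\beta-\alpha|).
\]
Fix $\eta$ and then $T$ so that $\|\sum\rho_iZ_i\|\le1/4$ for $\beta$ near $\alpha$. The matrix
\[
P_1=P_0-\mathcal L(w,X,0)-\sum_i\rho_iZ_i
\]
satisfies $\ip{P_1}M=0$ at all marked energies. So $p=-\ip{P_1}M/((R-E)\ell)$ is holomorphic with $Ep$ bounded, and $P_2=P_1-\mathcal L(0,0,p)$ is orthogonal to $M$.

On the annulus $r_1<|E|<r_2$, write $P_2=P^s+P^u$ according to the two eigenspaces of $\ad M$ with nonzero eigenvalue. By (H), for $\beta=\alpha$ the adjoint action of the flow contracts $P^s$ in the future and $P^u$ in the past. Let $\Phi_t$ be the transfer matrix of $(\beta,A_f)$, and put
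\[
F^{s,u}_t(\theta)=(\Phi_tP^{s,u}\Phi_t^{-1})(\theta-t\beta),\qquad
X_0=-\int_0^{T'}F^s_t\,dt+\int_{-T'}^0F^u_t\,dt .
\]
Since $\D F^{s,u}_t=-\partial_tF^{s,u}_t$, we have $P_2+\D X_0=\mathcal E:=F^s_{T'}+F^u_{-T'}$. This error is as small as we like if we fix $T'$ large and then take $\beta$ close to $\alpha$.

Split the Laurent series in $E$ as $X_0=X^{\rm in}+X^{\rm out}$ and $\mathcal E=\mathcal E^{\rm in}+\mathcal E^{\rm out}$, with the outer parts vanishing at infinity. This splitting is bounded in the supremum norm and commutes with $\partial_\beta$. Put $X'=(X^{\rm out})^\flat$. By \eqref{e:flat}, $P_2+\D X'-\mathcal E^{\rm out}$ lies in $\nn$. On the annulus it equals $\mathcal E^{\rm in}-\D(X_0-X')$, which is holomorphic for $|E|<r_2$. It is therefore entire, and so has the form $w'\sigma_-$. Thus, $P_2=\mathcal L(w',X',0)+\mathcal E^{\rm out}$ with $\|\mathcal E^{\rm out}\|\le1/4$. All of these operations preserve reality, so the lemma is proved.
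\end{proof}

\subsection{A Model with One More Gap}

For $n\in\Z^d$, put $K_n(\theta)=e^{(n\cdot\theta)J}\sigma_3$. Then $\ip{K_n}{K_n}=1$, $\ip{K_n}J=0$, and
\begin{equation}\label{e:Kn}
\partial_\alpha K_n-[\kappa J,K_n]=(n\cdot\alpha-2\kappa)JK_n .
\end{equation}

\begin{lemma}\label{l:model}
Let $(f,\alpha)$ be gap-free above $R$, with $\alpha$ Diophantine and $d\ge2$. For a dense set of $E_*>R$ and all small $\gamma>0$, there are $Y$ and $\widetilde M$ such that $\widetilde M$ is invariant for $(\alpha,A_f+Y)$, both $Y$ and $\widetilde M-(1-E_*/E)M$ are $O(\gamma)$ in $\nn$, and
\begin{equation}\label{e:det}
\ip{\widetilde M}{\widetilde M}=E^{-2}(R-E)\big((E-E_*)^2-\gamma^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:frame} near a point of $(R,\infty)$. Since $\alpha$ is Diophantine, we may replace $C$ by $Ce^{uJ}$, with $\partial_\alpha u$ equal to $\kappa$ minus its mean. Then $\kappa$ depends only on $E$ and is strictly increasing. For a dense set of $E_*$, we thus have $2\kappa(E_*)=n\cdot\alpha$ for some $n$. By \eqref{e:Kn}, $N=C(E_*)K_nC(E_*)^{-1}$ is invariant at energy $E_*$, so
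\[
\D N=(E-E_*)K,\qquad K:=[\sigma_-,N].
\]
Moreover, $\ip NN=1$, and $\ip MN$ vanishes at $E_*$.

Let $\rho$ be a real polynomial in $1/E$ with $\rho=O(E^{-3})$, $\rho(R)=0$, $\rho(E_*)=1$, and $\rho'(E_*)=0$. Define $s$ near $1$ by
\[
s^2=1-\frac{\gamma^2}{(E-E_*)^2}\Big(1-\rho^2+\frac{\rho^2\ip MN^2}{R-E}\Big).
\]
The singularities are removable, and $s=1+O(\gamma^2E^{-2})$. Put
\[
E\widetilde M=s(E-E_*)M+\frac{\gamma\rho}2[M,N],\qquad
Y=-\frac{\gamma\rho}{2s}\Big(K-\frac{\ip KM}{R-E}M\Big).
\]
The bounds are clear. By \eqref{e:triple}, $\ip{[M,N]}{[M,N]}=4\ip MN^2-4(R-E)$, and \eqref{e:det} follows.

In $\D(E\widetilde M)-[Y,E\widetilde M]$, the two terms involving $[M,K]$ cancel. What remains is a multiple of $M$, because $Y$ and $[M,N]$ are both orthogonal to $M$. It is also orthogonal to $\widetilde M$, since \eqref{e:det} does not depend on $\theta$. As $\ip M{\widetilde M}\not\equiv0$, it vanishes.
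\end{proof}

\subsection{Reflection by a Moving Gap}

\begin{lemma}\label{l:LZ}
Let $b\ne0$, $\mu>0$, and let $S(T)$ be the transfer matrix of $\dot\Psi=(btJ+\mu\sigma_1)\Psi$ from $-T$ to $T$. Then $\|S(T)\|$ is bounded in $T$, and $\liminf_{T\to\infty}\|S(T)\|$ tends to infinity with $\mu^2/|b|$.
\end{lemma}

\begin{proof}
Rescaling $t$ and conjugating by $\sigma_1$, we may assume that $b=1$. Let $U(t)$ be the fundamental matrix with $U(0)=I$. Replacing $t$ by $-t$ transposes the coefficient matrix. So $U(-t)^{-1}=U(t)^{\top}$, and $\|S(T)\|=\|U(T)\|^2$.

For a real solution $\Psi=(u,v)$, put $\mathcal Q=(t-\mu)u^2+(t+\mu)v^2$. Then
\[
\dot{\mathcal Q}=|\Psi|^2,\qquad (t-\mu)|\Psi|^2\le\mathcal Q\le(t+\mu)|\Psi|^2 .
\]
Hence, $\mathcal Q/(t-\mu)$ is nonincreasing for $t>\mu$, which gives boundedness. Similarly, $\mathcal Q/(t+\mu)$ is nondecreasing for $t\ge0$. Take $\Psi(0)=(1,1)$, so that $\mathcal Q(0)=0$. On $[0,\mu/2]$, $u$ and $v$ are positive and $\dot u+\dot v\ge\frac\mu2(u+v)$, so $|\Psi|^2\ge2e^{\mu t}$. For $T\ge\mu/2$, this yields
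\[
|\Psi(T)|^2\ge\frac{\mathcal Q(\mu/2)}{3\mu/2}\ge\frac{4(e^{\mu^2/2}-1)}{3\mu^2}.\qedhere
\]
\end{proof}

\section{Removing Spectrum from a Finite Energy Window}\label{sec:window}

We now remove most of the spectrum from the lowest part of the gap-free half-line, while keeping the rest of the half-line free of gaps.

\begin{lemma}\label{l:step}
Let $d\ge3$. Suppose that $(f,\alpha)$ is gap-free above $R$ with width $h$, that $\alpha$ is Diophantine, and that {\rm (N)} holds. Let $h'<h$ and $0<\varepsilon<1$. Then there are $R'\in[R+1,R+3]$ and a pair $(f',\alpha')$ that is gap-free above $R'$ with width $h'$, such that $\alpha'$ is Diophantine,
\[
\|f'-f\|_{h'}+|\alpha'-\alpha|<\varepsilon,\qquad\text{and}\qquad\Leb(\Sigma(f',\alpha')\cap[R,R'])<\varepsilon .
\]
\end{lemma}

\begin{proof}
We first open a gap just below $R'$ and make the frequency resonant. We then select the tiny gaps and start the drift. The gap below $R'$ lets us restore the Lax matrix above $R'$ with a correction too small to affect the reflections.

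\medskip
\emph{Step 1: A separating gap and a resonance.}
Choose $E_*\in(R+1,R+2)$ as in Lemma~\ref{l:model}, and put $I=[R+\varepsilon/8,E_*-\varepsilon/8]$. Mark the energies $e_0=R$, $e_1=E_*$, and some $e_2\in I$. By Lemma~\ref{l:HS}, Lemma~\ref{l:correct} applies. Fix a small $\gamma<\varepsilon/16$, take $Y,\widetilde M$ from Lemma~\ref{l:model}, and put $R'=E_*+\gamma$. Then $\Leb([R,R']\setminus I)<\varepsilon/2$. By Lemma~\ref{l:frame}, $\widetilde M=y\widetilde CJ\widetilde C^{-1}$ on $U\times\T_h$, where $U$ is a thin rectangle around $I$ whose closure lies in $\{R<|E|<E_*-\gamma\}$.

Rational hyperplanes are dense, so we can choose primitive $k_j\in\Z^d$ and vectors $\beta_j\in k_j^\perp$ with $\beta_j\to\alpha$. Choosing $\beta_j$ in a full measure subset of $k_j^\perp$, we may assume that
\begin{equation}\label{e:dioph}
|n\cdot\beta_j|\ge c_j|n|^{-2d}\qquad\text{for }n\in\Z^d\setminus\Z k_j ,
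\end{equation}
with $c_j>0$. Necessarily, $|k_j|\to\infty$. By Lemma~\ref{l:freq}, $\widetilde M$ is invariant for $(\beta_j,A_f+P_j)$, where
\[
P_j=Y+Y_{\beta_j}+\eta_j\cos(k_j\cdot\theta)E^{-1}\widetilde M
\]
and $\eta_j\in\{0,j^{-1}e^{-h|k_j|}\}$ will be specified shortly. Note that $P_j\to Y$ in $\nn$.

For large $j$, apply Lemma~\ref{l:correct} with $P=P_j$, $Q=(1-e_2/E)\widetilde M$, and $z_0=0$. We obtain $(w_j,X_j,p_j)$ of norm $O(\gamma)$. Put $f_j=f+w_j$. If $\gamma$ was chosen small enough, then $\|f_j-f\|<\varepsilon/2$. By \eqref{e:transfer} and \eqref{e:det},
\[
M_j=\Big[\Big(1-\frac RE\Big)\Big(1-\frac{E_*-\gamma}E\Big)\Big]^{-1/2}e^{X_j}\widetilde Me^{-X_j},\qquad |E|>E_*,
\]
is a Lax matrix showing that $(f_j,\beta_j)$ is gap-free above $R'$.

On $U\times\T_h$, the frame $e^{X_j}\widetilde C$ transforms $(\beta_j,A_{f_j})$ into
\[
(A_f+P_j+p_jQ)^{\widetilde C}=\kappa_j(E,\theta)J .
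\]
Since $Q(e_2)=0$, the function $\kappa_j(e_2,\theta)$ is the sum of $\eta_je_2^{-1}y(e_2)\cos(k_j\cdot\theta)$ and a function that does not depend on $\eta_j$. We choose $\eta_j$ so that
\begin{equation}\label{e:nonconst}
\text{the $k_j$-th Fourier coefficient of $\kappa_j(e_2,\cdot)$ is nonzero.}
\end{equation}

By Montel's theorem, we may assume that $(w_j,X_j,p_j)$ converges on slightly smaller domains. Then $f_j\to f_\infty$, $\kappa_j\to\kappa_\infty$, and $M_j-M_\infty\to0$ in $\nn$. The limit $(f_\infty,\alpha)$ is gap-free above $R'$, with Lax matrix $M_\infty$. By Lemma~\ref{l:HS}, Lemma~\ref{l:correct} applies to it with $q=0$. Let $\delta_\infty$ be the resulting constant.

\medskip
\emph{Step 2: The tiny gaps.}
Let $\bar\kappa_j(E,k_j\cdot\theta)$ be the sum of the Fourier modes of $\kappa_j$ that lie in $\Z k_j$. Since $|k_j|\to\infty$, it converges uniformly on a smaller strip to the mean $\bar\kappa_\infty(E)$ of $\kappa_\infty$. By Lemma~\ref{l:frame}, $\bar\kappa_\infty'>0$ at real energies. Shrinking $U$, we may assume that $\bar\kappa_\infty$ is univalent near $\overline U$.

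Fix a large $j$, and write $g,\beta,k,\kappa$ for $f_j,\beta_j,k_j,\bar\kappa_j$, and $\phi=k\cdot\theta$. We require that $|\beta-\alpha|<\varepsilon/2$, and that $|\beta-\alpha|$, $\|g-f_\infty\|$, and $\|M_j-M_\infty\|$ be smaller than $\delta_\infty/2$. By \eqref{e:dioph}, we can solve $\partial_\beta u=\kappa_j-\bar\kappa_j$. Then $C=e^{X_j}\widetilde Ce^{uJ}$ satisfies
\begin{equation}\label{e:bloch}
A_g^{\,C}=\kappa(E,\phi)J\quad\text{on }U\times\T_h,\text{ at frequency }\beta .
\end{equation}
As $j$ is large, $\partial_E\kappa>0$ for real arguments. Moreover, for $\xi$ in a fixed real neighborhood of $\bar\kappa_\infty(I)$, the equation $\kappa(E,\phi)=\xi$ has a unique solution $E_\xi(\phi)\in U$. This solution is real, holomorphic for $\theta\in\T_h$, and uniformly close to $\bar\kappa_\infty^{-1}(\xi)$. Let $I_\xi$ be its range for real $\phi$. The endpoints of the interval $I_\xi$ are continuous increasing functions of $\xi$. By \eqref{e:nonconst} and analyticity in $E$, only finitely many $I_\xi$ reduce to a point.

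Since $d\ge3$, the set $\frac12\Z^d\cdot\beta$ is dense in $\R$. Given a small $\tau>0$, we can therefore choose finitely many $\xi_i=\frac12n_i\cdot\beta$, from left to right, such that the intervals $I_i=I_{\xi_i}$ are disjoint, their convex hull contains $I$, and consecutive ones are at a distance between $\tau/2$ and $\tau$. The spaces that follow intervals of length at least $\sqrt\tau$ have total length $O(\sqrt\tau)$. The other spaces lie in a neighborhood of a finite set, and this neighborhood shrinks as $\tau\to0$. Thus, for small $\tau$,
\begin{equation}\label{e:cover}
\Leb\Big(I\setminus\bigcup_iI_i\Big)<\varepsilon/4 .
\end{equation}

Write $E_i=E_{\xi_i}$, and put
\[
N_i(\theta)=(CK_{n_i}C^{-1})(E_i(\phi),\theta),\qquad
X_*=\sum_i\Big(\frac{N_i}{E-E_i(\phi)}\Big)^\flat .
\]
Let $\D$ refer to $(\beta,A_g)$. Since $\partial_\beta\phi=0$, \eqref{e:Kn} and \eqref{e:bloch} give $\D N_i=(E-E_i)[\sigma_-,N_i]$. Using \eqref{e:bracket} and \eqref{e:G}, we obtain
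\begin{equation}\label{e:tangent}
\D X_*=v\sigma_-,\qquad v:=-2\sum_i\partial_\beta(N_i)_{12}.
\end{equation}
The function $v$ is real and holomorphic on $\T_h$. The poles of $X_*$ lie in $U$, so $X_*$ is holomorphic for $|E|>E_*$. Thus, to first order, adding $v$ to the potential is merely a change of variables at those energies.

\medskip
\emph{Step 3: The drift.}
Let $\nu>0$ be a large parameter. For small $\omega>0$, put
\[
\beta_\omega=\beta+\omega k/|k|^2,\qquad \lambda=\sqrt{\nu\omega}.
\]
By \eqref{e:dioph} and the Borel--Cantelli lemma, $\beta_\omega$ is Diophantine for almost every $\omega$. We let $\omega\to0$ along a sequence of such values. Implied constants may depend on $\nu$.

By Lemma~\ref{l:freq}, $M_j$ is invariant for $(\beta_\omega,A_g+Y_\omega)$ with $Y_\omega=O(\omega)$. Apply Lemma~\ref{l:correct} at $(f_\infty,\alpha)$, with frequency $\beta_\omega$ and
\[
P=(g-f_\infty)\sigma_-+Y_\omega,\qquad Q=M_j,\qquad z_0=(g-f_\infty+\lambda v,\ \lambda X_*,\ 0).
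\]
By \eqref{e:tangent}, $\mathcal F(z_0)=\lambda(v\sigma_--\D X_*)+O(\lambda^2+\omega)=O(\omega)$. We obtain
\begin{equation}\label{e:gomega}
g_\omega=g+\lambda v+O(\omega)\qquad\text{in }C^\omega_{h'}
\end{equation}
such that, by \eqref{e:transfer}, $(g_\omega,\beta_\omega)$ is gap-free above $R'$. This will be the pair $(f',\alpha')$. It remains to estimate $\Sigma_\omega=\Sigma(g_\omega,\beta_\omega)$ in the intervals $I_i$.

\medskip
\emph{Step 4: A normal form.}
From now on, all variables are real. Fix $i$, write $n=n_i$, and let $E$ range over a compact neighborhood of $I_i$ that misses the other intervals. There,
\[
\widehat X=X_*-\frac{(CK_nC^{-1})(E,\theta)}{E-E_i(\phi)}
\]
is smooth, since the poles cancel. By \eqref{e:Kn} and \eqref{e:tangent},
\[
v\sigma_--\D\widehat X=-a\,CJK_nC^{-1},\qquad
a(E,\phi):=\frac{2\Delta(E,\phi)}{E-E_i(\phi)},\qquad \Delta:=\kappa-\xi_i .
\]
The function $a$ is smooth and positive. Make the substitution $B=e^{\lambda\widehat X}Ce^{(n\cdot\theta)J/2}$, which is defined on the torus up to sign. Using \eqref{e:bloch}, \eqref{e:gomega}, and $J\sigma_3=-\sigma_1$, we find at frequency $\beta_\omega$ that
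\begin{equation}\label{e:normal}
A_{g_\omega}^{\,B}=\Delta(E,\phi)J+\lambda a(E,\phi)\sigma_1+\omega\mathcal Y_\omega(E,\theta).
\end{equation}
Here $\mathcal Y_\omega$ is traceless, and it is bounded in every $C^m$ norm as $\omega\to0$.

\begin{claim}\label{cl:local}
If $E_0\in\operatorname{int}I_i$ is a regular value of $E_i(\cdot)$, then
\[
\lim_{\nu\to\infty}\limsup_{\omega\to0}\ \omega^{-1}\Leb(\Sigma_\omega\cap[E_0,E_0+\omega])=0 .
\]
\end{claim}

\begin{proof}[Proof of Claim]
Let $\Delta_0$, $a_0$, and $\tau_0$ denote $\Delta$, $a$, and $\partial_E\kappa$ at $E=E_0$. The function $\Delta_0$ has $m\ge2$ zeros $\phi_1,\dots,\phi_m$ on the circle, all simple. Write $E=E_0+\omega s$ with $s\in[0,1]$. Along an orbit $d\phi/dx=\omega$, so we may use $\phi$ as the independent variable. Up to $O(\sqrt\omega)$, the coefficient matrix \eqref{e:normal} becomes
\begin{equation}\label{e:slow}
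(\omega^{-1}\Delta_0+s\tau_0)J+\omega^{-1}\lambda a_0\sigma_1+\mathcal Y_\omega(E_0,\theta(\phi)),
\end{equation}
where $\theta(\phi)$ is the orbit, so $\theta'=\beta_\omega/\omega$. Fix a large $T$. We divide one turn of $\phi$ into the intervals $|\phi-\phi_l|\le T\sqrt\omega$ and the $m$ remaining arcs. Below, $o(1)$ refers to $\omega\to0$ with $\nu$ and $T$ fixed. All estimates are uniform in $s$, the orbit, and the turn.

On the $l$-th short interval, put $\phi=\phi_l+t\sqrt\omega$. The system converges to that of Lemma~\ref{l:LZ}, with $b=\Delta_0'(\phi_l)$ and $\mu=\sqrt\nu\,a_0(\phi_l)$. So the transfer matrix is $S_l(T)+o(1)$. For all large $T$, we have $\Lambda\le\|S_l(T)\|\le C(\nu)$, where $\Lambda=\Lambda(\nu)\to\infty$ as $\nu\to\infty$.

On the arc following $\phi_l$, substitute $e^{\zeta\sigma_3}$, where
\[
\zeta=\frac14\log\frac{\Delta_0+\lambda a_0}{\Delta_0-\lambda a_0}.
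\]
This conjugates $\Delta_0J+\lambda a_0\sigma_1$ to $\widetilde\Delta J$, with $\widetilde\Delta=\operatorname{sgn}(\Delta_0)(\Delta_0^2-\lambda^2a_0^2)^{1/2}$. At distance $\rho\ge T\sqrt\omega$ from the zeros of $\Delta_0$, we have $\zeta=O(\sqrt\omega/\rho)$ and $\zeta'=O(\sqrt\omega/\rho^2)$. Thus, $\sup|\zeta|+\int|\zeta'|=O(1/T)$. Up to an error of $L^1$ norm $O(1/T)+o(1)$, \eqref{e:slow} becomes $(\omega^{-1}\widetilde\Delta+s\tau_0)J+\mathcal Y_\omega$.

Let $\bar y(\phi)J$ consist of the $J$-components of those Fourier modes of $\mathcal Y_\omega$ that lie in $\Z k$. Pass to the frame $e^{\Theta J}$, where $\Theta'=\omega^{-1}\widetilde\Delta+s\tau_0+\bar y$. The rest of $\mathcal Y_\omega$ becomes a series of constant matrices times
\[
e^{i(n'\cdot\theta(\phi)+2\sigma\Theta(\phi))},\qquad n'\in\Z^d,\quad\sigma\in\{0,\pm1\},
\]
with $n'\notin\Z k$ when $\sigma=0$. This series converges absolutely, uniformly in $\omega$. For each term, $n'\cdot\beta+2\sigma\Delta_0(\phi)$ has only finitely many zeros. Outside fixed small neighborhoods of these zeros and of the $\phi_l$, the phase has first derivative of size at least $c/\omega$ and second derivative $O(1/\omega)$. Integration by parts now shows that the primitive $\mathcal I$ of the series is uniformly $o(1)$. Since the series itself is bounded, the further substitution $I+\mathcal I$ removes it up to $o(1)$.

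Hence, the transfer matrix over the arc is
\[
e^{(\vartheta_l+s\tau_l)J}+O(1/T)+o(1),\qquad \tau_l=\int_{\phi_l}^{\phi_{l+1}}\tau_0\,d\phi>0 ,
\]
where $\vartheta_l$ does not depend on $s$, the orbit, or the turn. The transfer matrix over every full turn is therefore within $O(1/T)+o(1)$ of one and the same matrix
\[
\mathcal M(s)=e^{(\vartheta_m+s\tau_m)J}S_m(T)\cdots e^{(\vartheta_1+s\tau_1)J}S_1(T).
\]
Put $\Lambda_l=\|S_l(T)\|$. Inserting the singular value decompositions of the $S_l(T)$, we find angles $\vartheta_l'$, independent of $s$, such that
\[
|\tr\mathcal M(s)|\ge\Big(\prod_l\Lambda_l\Big)\Big(\prod_l|\cos(\vartheta'_l+s\tau_l)|-2^m\Lambda^{-2}\Big).
\]
Outside a subset of $[0,1]$ of measure at most $C_1\Lambda^{-1/m}$, with $C_1$ independent of $\nu$, $T$, and $\omega$, all of the cosines have modulus at least $\Lambda^{-1/m}$. For such $s$ and large $\nu$, we get $|\tr\mathcal M(s)|\ge3$.

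The norm of $\mathcal M(s)$ is bounded in terms of $\nu$. So if $T$ is large and then $\omega$ is small, the transfer matrices over full turns preserve and expand a common cone around the unstable direction of $\mathcal M(s)$. Their inverses do the same around the stable direction. Thus, there is no nontrivial bounded solution on any orbit, and $E_0+\omega s\notin\Sigma_\omega$. The upper limit in the claim is therefore at most $C_1\Lambda(\nu)^{-1/m}$.
\end{proof}

All but finitely many $E_0\in I_i$ are covered by Claim~\ref{cl:local}. By Fubini's theorem,
\[
\Leb(\Sigma_\omega\cap I_i)\le\omega+\int_{I_i}\omega^{-1}\Leb(\Sigma_\omega\cap[E_0,E_0+\omega])\,dE_0 ,
\]
and the integrand is at most $1$. By Fatou's lemma and dominated convergence, we may choose $\nu$ large and then $\omega$ small so that $\sum_i\Leb(\Sigma_\omega\cap I_i)<\varepsilon/4$. Together with \eqref{e:cover} and \eqref{e:gomega}, this proves the lemma.
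\end{proof}

\begin{remark}
The amplitude $\lambda$ of the tiny gaps is chosen after their labels $n_i$. This is why the construction can be carried out in a fixed complex strip. The length of $I_i$ is the distance traveled by a gap, and it does not depend on $\lambda$.
\end{remark}

\section{Spectrum of Small Lebesgue Measure}\label{sec:small}

\begin{lemma}\label{l:iterate}
Let $d\ge3$. Suppose that $(f_0,\alpha_0)$ is gap-free above $R_0$ with width greater than $h$, that $\alpha_0$ is Diophantine, and that {\rm (N)} holds. Let $F>0$ be continuous and $\varepsilon>0$. Then every neighborhood of $(f_0,\alpha_0)$ in $C^\omega_h\times\R^d$ contains a pair $(f,\alpha)$ with $\alpha$ rationally independent and
\[
\int_{\Sigma(f,\alpha)\cap[R_0,\infty)}F(E)\,dE<\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B_0$ be a closed ball around $(f_0,\alpha_0)$, inside the given neighborhood, on which (N) holds. Suppose that $(f_{l-1},\alpha_{l-1})$ lies in the interior of $\mathcal B_{l-1}$ and satisfies the hypotheses with $R_{l-1}$ in place of $R_0$. Lemma~\ref{l:step} yields $R_l\in[R_{l-1}+1,R_{l-1}+3]$ and another such pair $(f_l,\alpha_l)$ in the interior of $\mathcal B_{l-1}$, for which
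\begin{equation}\label{e:budget}
\Leb(\Sigma\cap[R_{l-1},R_l])\cdot\max_{[R_{l-1},R_{l-1}+3]}F<2^{-l}\varepsilon .
\end{equation}
By \eqref{e:usc}, there is a closed ball $\mathcal B_l\subseteq\mathcal B_{l-1}$ around $(f_l,\alpha_l)$, of radius less than $2^{-l}$, on which \eqref{e:budget} holds and $n\cdot\alpha\ne0$ for $0<|n|\le l$. The point in $\bigcap_l\mathcal B_l$ has the desired properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
We start from a two-gap Lam\'e potential. Choose a Diophantine $\alpha$ close to $\alpha_0$, and $n\in\Z^d$ with $\xi=n\cdot\alpha>0$ small. Let $\wp$ be the Weierstrass function with periods $2\pi$ and $2i\tau$, where $\tau=2h|n|+1$, and put
\[
u(\theta)=\xi^2\wp(n\cdot\theta+i\tau).
\]
This function is real. The Fourier series of $\wp$ shows that $\|u\|_{2h}=O(\xi^2)$, uniformly in $n$. We have
\[
(\partial_\alpha u)^2=4u^3-g_2u-g_3=4\prod_{i=1}^3(u-u_i),
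\]
where the $u_i$ are real and distinct, and $g_2=O(\xi^4)$. For the potential $6u$, the Hermite polynomial
\[
G=E^2+3uE+9u^2-\tfrac94g_2
\]
solves the last equation in \eqref{e:G}. The associated invariant matrix satisfies $\ip MM=-(E^2-3g_2)\prod_i(E-3u_i)$, and $|3u_i|<c:=\sqrt{3g_2}$; see, for example, \cite{GH}.

Put $f_0=6u+c$. For $f_0$, the five zeros lie in $[0,2c]$, and the largest is $R_0=2c$. Dividing $M$ by the square root of the product of the other four factors shows that $(f_0,\alpha)$ is gap-free above $R_0$ with width $2h$. Since $\partial_\alpha^3f_0-6f_0\partial_\alpha f_0=-(144u+36c)\partial_\alpha u$, condition (N) holds.

Both $\|f_0\|_h$ and $R_0$ are $O(\xi^2)$, and $\Sigma(f,\alpha)\subseteq[-\|f\|_h,\infty)$ for every pair. So the theorem follows from Lemma~\ref{l:iterate} with $F=1$, once $\xi$ is small enough.
\end{proof}

\section{Density of Finite Measure Spectrum}\label{sec:dense}

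To prove Theorem~\ref{t:dense}, we need a dense set of starting points for Lemma~\ref{l:iterate}. For the convenience of the reader, we recall the facts from \cite[Sections~4--6]{P} that we will use.

Fix $a>0$ and a ball $\mathcal B$ around zero in the space of complex $1$-periodic potentials $V$ of mean zero, with norm $(\sum_le^{2a|l|}|\hat V(l)|^2)^{1/2}$. For $l\ge l_0(\mathcal B)$, there are analytic functions $a_l,c_{\pm l}$ of $V\in\mathcal B$ and of $E$ in the strip $|\mathrm{Re}\,E-\pi^2l^2|\le12l$ such that
\[
|a_l|+e^{al}|c_{\pm l}-\hat V(\pm l)|\le C/l .
\]
The $2$-periodic solutions at energy $E$ correspond to the kernel of
\[
S_l(E)=\begin{pmatrix}E-\pi^2l^2-a_l&-c_{-l}\\-c_l&E-\pi^2l^2-a_l\end{pmatrix}.
\]
The diagonal of $S_l$ vanishes at a point $t_l(V)=\pi^2l^2+O(1/l)$. Let $\mathcal P$ be the map that replaces $\hat V(\pm l)$ by $c_{\pm l}(t_l(V),V)$ for all $l\ge l_0$. It is an analytic diffeomorphism of $\mathcal B$ onto its image, with $\mathcal P(0)=0$ and $\|D\mathcal P-I\|\le1/8$. By its construction, $\mathcal P$ commutes with translations and with complex conjugation.

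\begin{lemma}\label{l:start}
The pairs $(f,\alpha)$ that satisfy {\rm (N)}, have Diophantine $\alpha$, and are gap-free above some $R$ with width greater than $h$ are dense in $C^\omega_h\times\R^d$.
\end{lemma}

\begin{proof}
It suffices to approximate pairs $(f,\alpha)$ of the following kind: $f$ is a nonconstant trigonometric polynomial, $\alpha$ is a multiple of an integer vector, and $n\mapsto n\cdot\alpha$ is injective on $\{0\}\cup\operatorname{supp}\hat f$. Such a pair satisfies (N), as one sees from the highest frequency of $f\partial_\alpha f$. Rescaling $x$, we may assume that $\alpha/2\pi$ is a primitive integer vector. Fix $n_1\in\Z^d$ with $n_1\cdot\alpha=2\pi$, and let $H>h$ and $a=H|n_1|$.

For $\theta\in\T_H$, the potentials $V_\theta(x)=f(\theta+x\alpha)-\hat f(0)$ have mean zero and form a relatively compact set in the space above. Take $\mathcal B$ much larger than this set. Let $m$ be large, and let $\gamma>0$ be small depending on $m$. Modify $\mathcal P(V_\theta)$ by deleting the coefficients with $|l|>m$ and replacing those with $l=\pm m$ by $\gamma e^{\pm imn_1\cdot\theta}$. Let $\widetilde V_\theta$ be the preimage of the result under $\mathcal P$. It is holomorphic in $\theta$, real for real $\theta$, and uniformly close to $V_\theta$. Moreover, $\widetilde V_{\theta+t\alpha}=\widetilde V_\theta(\cdot+t)$.

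For $l>m$, $S_l(t_l)=0$, so the monodromy matrix of $\widetilde V_\theta$ equals $\pm I$ at $t_l$. For $l=m$, Cauchy's estimate gives $\partial_Ea_m=O(1/m)$ and $\partial_Ec_{\pm m}=O(e^{-am}/m)$ near $t_m$. Since $|e^{\pm imn_1\cdot\theta}|\le e^{am}$, it follows that
\[
\det S_m(t_m+\gamma\zeta)=\gamma^2(\zeta^2-1+O(1/m)),\qquad|\zeta|\le2 .
\]
So there are two simple eigenvalues $E^\pm(\theta)=t_m\pm\gamma(1+O(1/m))$. They are holomorphic in $\theta$ and constant along orbits. Put
\[
R=\pi^2m^2+\hat f(0),\qquad g(\theta)=\widetilde V_\theta(0)+R-E^+(\theta).
\]
Then $g$ is real and as close to $f$ on $\T_H$ as we like. Its two $m$-th eigenvalues are $R$ and $R^-(\theta)=R-2\gamma(1+O(1/m))$.

Let $\Phi(E,\theta)$ be the monodromy matrix of $(\alpha,A_g)$ and $\Phi_0$ its traceless part, which is invariant. Put $D=\ip{\Phi_0}{\Phi_0}=\frac14(\tr\Phi)^2-1$. We use the standard asymptotics and counting lemma for bounded complex potentials; compare \cite{PT}. In $|E|>r:=R-3\gamma/2$, the zeros of $D$ are the simple zero $R$ and double zeros at which $\Phi_0=0$. On the circles $|E|=\pi^2(l+\frac12)^2$,
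\[
\frac D{R-E}\sim\Big(\frac{\sin\sqrt E}{\sqrt E}\Big)^2,\qquad \Phi_{12}\sim\frac{\sin\sqrt E}{\sqrt E}\qquad\text{as }l\to\infty .
\]
Hence, $D/(R-E)$ has a holomorphic square root on $|E|>r$, and
\[
M=\Phi_0\Big(\frac{D}{R-E}\Big)^{-1/2}
\]
is holomorphic and invariant, with $\ip MM=R-E$. For the appropriate branch, the maximum principle gives $M_{12}=1+O(1/E)$. By \eqref{e:G}, $M\in A_g+\nn$ on any smaller strip. Thus, $(g,\alpha)$ is gap-free above $R$.

To change the frequency, we verify (H) on the annulus $\big||E|-(R-\gamma)\big|\le\gamma/4$. It suffices to show that $D\notin[-1,0]$ there, since then no Floquet multiplier is unimodular. If $D\in[-1,0]$, the Rayleigh quotient of a Bloch solution shows that $|\mathrm{Im}\,E|\le\|g\|_H$ and $\mathrm{Re}\,E\ge-\|g\|_H$. For such $E$ in the annulus, we may write $E=R-\gamma+\sigma+it$ with $t$ bounded and $|\sigma|\le\gamma/4+O(t^2/R)$. The asymptotics of $D$ on the circle $|E-R|=\sqrt m$ and the maximum principle give, as $m\to\infty$,
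\[
D=-\frac{1+o(1)}{4R}(E-R)(E-R^-)=\frac{1}{4R}\Big(\gamma^2-(\sigma+it)^2+o(\gamma^2+t^2)\Big).
\]
This has positive real part, so (H) holds.

Next, $\partial_E\tr\Phi=-\int_0^1\Phi_{12}(E,\theta+x\alpha)\,dx$ is nonzero at $E=R$, because $R$ is a simple zero of $D$. So the orbit average $\bar G_0$ of $G_0=M_{12}(R,\cdot)$ has no zeros. The function $G_0/\bar G_0-1$ has zero orbit averages, and hence lies in the range of $\partial_\alpha$. This proves (S) for $q=0$, with $S_0=2/\bar G_0$.

Finally, let $\beta$ be Diophantine and close to $\alpha$. Apply Lemma~\ref{l:correct} with $P=Y_\beta$ from Lemma~\ref{l:freq}, $Q=M$, and $z_0=0$. By \eqref{e:transfer}, we obtain a pair $(g+w,\beta)$ that is gap-free above $R$ with width greater than $h$, where $w=O(|\beta-\alpha|)$. It satisfies (N) because it is close to $(f,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Combine Lemmas~\ref{l:start} and \ref{l:iterate}, and recall that the spectrum is bounded below.
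\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:generic}]
For $l\in\Z_+$, consider the set of $(f,\alpha)$ such that $\Leb(\Sigma(f,\alpha)\cap(-\infty,R])<\Xi(R)/l$ for some $R>l$. It is open by \eqref{e:usc} and the lower bound on the spectrum, and it is dense by Theorem~\ref{t:dense}. The intersection of these sets is residual, and it has the stated property.
\end{proof}

\end{document}
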